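\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermodynamics of model tin clusters from ten atoms to the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Joshi, Kanhere, and Blundell placed the collapse of prolate Sn$_{20}$ far above the bulk melting temperature $T_b$. They suggested that the collapse temperature falls with size until the ground state ceases to be prolate. Later work found that Sn$_{20}$ dissociates before it melts. We treat these questions analytically in a three-dimensional lattice model whose atoms either bond metallically, with $q$ orientations, or form ten-atom covalent units. The cluster chooses its own shape. For large $q$ we prove three results. First, each prolate ground state made of whole units collapses in one step to a compact liquid drop. The collapse temperature is explicit, exceeds $T_b$ below a threshold size, and decreases strictly with size, which proves the conjecture within the model. Second, large clusters melt at $T_b[1-(1+o(1))N^{-1/3}]$, uniformly in the number of atoms $N$. Third, if fragmentation is allowed and the units are weakly joined, short stacks sublime while longer ones melt intact, and the boundary between the two behaviors is explicit.
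\end{abstract}

\maketitle

\section{Introduction}

Small clusters of Si, Ge, and Sn are elongated, and become compact only at a few tens of atoms. For tin the change takes place between about 35 and 65 atoms.\cite{SJ99} Shvartsburg and Jarrold\cite{SJ00} found that tin cluster ions with roughly 10 to 30 atoms stay elongated at least 50~K above the bulk melting point of 505~K. This runs against Pawlow's law,\cite{Pawlow} by which the melting point of a particle of $N$ atoms is lowered in proportion to $N^{-1/3}$.

Density-functional simulations have examined individual sizes.\cite{Sn10,JKB,Chuang} Joshi, Kanhere, and Blundell\cite{JKB} described Sn$_{20}$ as two weakly joined ten-atom units, each built on a tricapped trigonal prism. They found that it collapses to a compact liquid near 1200~K, well below the specific-heat peak of Sn$_{10}$ at 2300~K. They conjectured that the collapse temperature keeps falling with size until the ground state is itself compact. Calorimetry by Breaux {\em et al.}\cite{Breaux} then showed that cluster ions with 18 to 21 atoms dissociate without melting. Longer simulations by Krishnamurty {\em et al.}\cite{Krish} found Sn$_{20}$ splitting into two Sn$_{10}$ near 650 or 1000~K, depending on the functional, and attributed the Sn$_{10}$ peak to fragmentation as well. These studies do not determine the size dependence of the collapse, or whether a longer stack can melt intact.

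The explanations proposed for elevated melting points are phenomenological, such as the strengthening of bonds at low coordination,\cite{Sun} or are drawn from simulation, as for gallium.\cite{Gaston} The closest rigorous work is that of Borgs and Koteck\'y\cite{BK} and of Borgs, Koteck\'y, and Medved'.\cite{BKMed} They derived the $1/L$ shift of a first-order transition in a prescribed cube of side $L$. In that setting the sample can neither change shape nor fragment. We know of no derivation of both the elevation at small sizes and the depression at large sizes from one Hamiltonian.

In this paper we give such a derivation. We add covalent units of the kind described in Ref.~\onlinecite{JKB} to a Potts lattice gas, a standard model of melting,\cite{Berker,Jayanthi} and sum over all shapes and all mixtures of the two kinds of bonding. We classify every size that is a multiple of ten and every size $N\ge90$. We also obtain the condition for a stack to melt before it fragments.

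The results are theorems about this model at large entropy of fusion. They do not replace an electronic-structure calculation for Sn$_{20}$. The existence of a stable unit is an input. The absence of intermediate phases, the ordering of the collapse temperatures, and the law for large clusters are derived.

Section~\ref{sec:model} defines the model and sets out the analytical tools. Section~\ref{sec:results} contains the results and their proofs, and Sec.~\ref{sec:concl} summarizes them.

\section{Model and Analytical Details\label{sec:model}}

Atoms occupy distinct sites of the cubic lattice $\mathbb Z^3$. For a finite set $A$, let $E(A)$ be its nearest-neighbor bonds and $e(A)$ their number. Let $\partial A$ be the bonds with exactly one end in $A$. We call $|\partial A|$ the area, and note that $e(A)=3|A|-|\partial A|/2$.

Each atom is metallic or belongs to a {\em unit}. A unit occupies the ten sites $\{(0,0),(\pm1,0),(0,\pm1)\}\times\{0,1\}$, up to translation, with its axis along any of the three directions. Two parallel units displaced by two spacings along their axis form a {\em junction}. A maximal chain of units joined in this way is a {\em stack}. A {\em contact} is a bond along the axis of a unit that joins one of its atoms to a metallic atom. Every metallic atom and every unit carries one of $q$ orientations. The energy is
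\begin{equation}
H=-\varepsilon\,e(M)-Jn_a+E_{\rm cov},\qquad E_{\rm cov}=-Uu-Dn_j-wn_c .
\end{equation}
Here $M$ is the set of metallic atoms, and $n_a$ counts the bonds of $E(M)$ whose two atoms have the same orientation. The numbers of units, junctions, and contacts are $u$, $n_j$, and $n_c$. We take $\varepsilon,J,D>0$ and $0\le w\le D/10$. A stack has at most ten contacts, so
\begin{equation}
E_{\rm cov}\ge-u(U+D)+Dp_0,\label{cov}
\end{equation}
where $p_0$ is the number of stacks with no contact.

A {\em geometry} specifies $M$ and the positions of the units, up to a common translation. We allow every geometry in which the occupied sites are connected and the metal encloses no cavity, meaning that $\mathbb Z^3\setminus M$ is connected. The first condition is dropped when we study fragmentation.

We define $G=30\varepsilon+27J-U-D$ and assume throughout that
\begin{equation}
D<6\varepsilon,\qquad 7\varepsilon+4J<G<15\varepsilon-D.\label{par}
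\end{equation}
A long stack is then bound less strongly than the bulk crystal, by $(G+3J)/10$ per atom. The lower bound on $G$ will end the prolate family below 80 atoms. The upper bound will make a single unit survive above the bulk melting point. The energies are held fixed as $q$ grows, and we measure temperature by
\begin{equation}
t=k_BT\ln q,\qquad 0<t\le t_{\max},
\end{equation}
where $t_{\max}$ is an arbitrarily large constant. As usual $\beta=1/k_BT$.

The sum over metallic orientations has the Fortuin--Kasteleyn form\cite{Grimmett}
\begin{equation}
Z_M(v)=\sum_{\omega\subset E(M)}v^{|\omega|}q^{c(\omega)},\qquad v=e^{\beta J}-1 .
\end{equation}
The bonds in $\omega$ are called open, and $c(\omega)$ counts the components of $(M,\omega)$, including isolated sites. Given $\omega$, each component takes an independent uniform orientation. In particular $n_a\ge|\omega|$. The bulk is the fully metallic lattice. We write $f(v)$ for the limit of $|A|^{-1}\ln Z_A(v)$ over large cubes, which is convex in $\ln v$.

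We use four published results.

(A) Let $P(n)$ be the least area of $n$ sites, with $P(0)=0$. Take the largest box of volume at most $n$ whose sides differ by at most one, and let $m$ sites be left over. Then $P(n)$ is the area of the box plus $2\lceil2\sqrt m\,\rceil$. It is attained by placing the $m$ sites as a compact layer on one face.\cite{AC} Moreover $P(n)\ge6n^{2/3}$.

(B) For large $q$ the bulk has a first-order melting transition at a temperature $T_b$, with $J/k_BT_b=\frac13\ln q+o(1)$. Let $v_b$ be the corresponding value of $v$, and $f_b=f(v_b)$. At $v_b$ the density of open bonds in the infinite-volume state with free boundaries tends to 0 as $q\to\infty$. The right derivative of $f$ with respect to $\ln v$ tends to 3.\cite{Potts,Grimmett} Thus $T_b$ corresponds to $t=3J+o(1)$.

(C) Increasing events in $\omega$ are positively correlated (the FKG inequality), and their probabilities increase with $v$.\cite{Grimmett}

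(D) If a finite set and its complement are both connected, the boundary sites of the set are connected when diagonal steps are allowed.\cite{Timar} The usual Peierls count then gives at most $b^s$ such sets of area $s$ containing a given site, where $b$ is an absolute constant.

The same count applies to geometries. Each component of $M$ has a connected complement. The boundary sites of $M$ and the sites of the units therefore form a diagonally connected set of at most $|\partial M|+10u$ sites. This set, with a bounded number of labels per site, determines the geometry. After enlarging $b$, there are at most $b^{s+10u}$ geometries with $|\partial M|=s$ and $u$ units.

To handle clusters of arbitrary shape we need bounds at $T_b$ that hold in every domain. Let $Z_B^*$ be the part of $Z_B$ in which all sites of $B$ with a neighbor outside $B$ lie in one component.

\medskip\noindent{\bf Lemma.} {\em For large $q$ and every finite set $B$,}
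\begin{equation}
Z_B(v_b)\le e^{f_b|B|},\qquad
\frac{Z_B^*(v_b)}{Z_B(v_b)}\le q\,\bigl(2q^{-1/6}\bigr)^{|\partial B|}.\label{lemma}
\end{equation}

\noindent{\em Proof.} Set $v=v_b$. For a finite set of bonds $K$ define
\begin{equation}
X(K)=\sum_{\omega\subset K}v^{|\omega|}q^{-{\rm rk}(\omega)},\qquad
Y(K)=\sum_{S\subset K}v^{-|S|}q^{\kappa(S)} .
\end{equation}
Here ${\rm rk}(\omega)$ is the number of bonds in a spanning forest of $\omega$, and $\kappa(S)$ is the number of finite components left when the bonds $S$ are removed from $\mathbb Z^3$.

For a bond $\gamma\in K$, the ratio $X(K\setminus\gamma)/X(K)$ is the probability that $\gamma$ is closed when all bonds outside $K$ are closed. Likewise $Y(K\setminus\gamma)/Y(K)$ is the probability that $\gamma$ is open when all bonds outside $K$ are open. By (C), both probabilities decrease as $K$ grows. Hence, for $\Phi=\ln X$ or $\ln Y$, the increment $\Phi(K)-\Phi(K\setminus\gamma)$ increases with $K$. It is nonnegative and at most $\ln(1+v+q/v)$.

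Let $\psi$ be the limit of $\Phi$ per bond over large cubes. We claim that
\begin{equation}
\Phi(K)\le\psi|K|\le\lim_{K'}\,[\Phi(K\cup K')-\Phi(K')],\label{core}
\end{equation}
where $K'$ increases through finite sets to the complement of $K$. The argument is the one Shapley used for convex games.\cite{Shapley} Order the bonds lexicographically by their midpoints. Let $\mu(\gamma)$ be the limiting increment when $\gamma$ is added to all earlier bonds. It depends only on the direction of $\gamma$. Building up a large cube in this order shows that $\psi$ is the mean of $\mu$ over the three directions. Now add the bonds of $K$ in order, starting from the empty set. Each increment is at most $\mu(\gamma)$. If we start instead from $K'$, each limiting increment is at least $\mu(\gamma)$. Averaging over the three cyclic permutations of the axes gives Eq.~(\ref{core}).

Since $Z_B=q^{|B|}X(E(B))$, we have $\psi=(f_b-\ln q)/3\ge0$ for $X$. The first inequality in Eq.~(\ref{core}) then gives $Z_B\le e^{f_b|B|}$.

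Next take $K=E(B)\cup\partial B$, so that $|K|\ge3|B|$. In the measure with partition function $X(K\cup K')$, all of $\partial B$ is closed with probability $X(E(B))X(K')/X(K\cup K')$. By (B) and (C), each bond is closed with probability at least $1/2$, so this probability is at least $2^{-|\partial B|}$. The second inequality in Eq.~(\ref{core}) gives
\begin{equation}
Z_B\ge2^{-|\partial B|}e^{f_b|B|}.\label{low}
\end{equation}

For $Y$ we have $\psi=f_b/3-\ln v$. This is because, in a cube $A$, the numbers $c(E(A)\setminus S)$ and $\kappa(S)$ differ by at most the number of boundary sites. Every term of $Z_B^*$ has $c(\omega)\le1+\kappa(E(B)\setminus\omega)$. Therefore
\begin{equation}
Z_B^*\le q\,v^{e(B)}\,Y(E(B))\le q\,e^{f_be(B)/3}\le e^{f_b|B|}q^{1-|\partial B|/6},
\end{equation}
where the last step uses $f_b\ge\ln q$. Division by Eq.~(\ref{low}) completes the proof.~$\square$

\section{Results and Discussions\label{sec:results}}

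We first consider the equilibrium structures of clusters with $N=10k$ atoms. A {\em crystal} will mean a fully metallic cluster of least area with all orientations equal. A {\em drop} will mean a fully metallic cluster of least area with $\omega=\emptyset$, so that its orientations are independent. Let $n_k$ be the number of geometries of a drop of $10k$ atoms. Define
\begin{equation}
h_k=\frac{\varepsilon P(10k)/2-D}{k},\qquad
h_k^0=h_k+\frac{JP(10k)}{2k},\qquad
t_k=3J+\frac{h_k-G}{9}.\label{tk}
\end{equation}

\begin{table}
\caption{Least areas from (A), and $\delta_k=[(k+1)P(10k)-kP(10k+10)]/2$.\label{tab}}
\begin{tabular}{lcccccccc}
\hline\hline
$k$&1&2&3&4&5&6&7&8\\
\hline
$P(10k)/2$&15&24&31&37&43&47&53&56\\
$\delta_k$&6&10&13&13&23&11&32&\\
\hline\hline
\end{tabular}
\end{table}

With $\delta_k$ from Table~\ref{tab},
\begin{equation}
t_k-t_{k+1}=\frac{\delta_k\varepsilon-D}{9k(k+1)}.\label{step}
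\end{equation}
Thus $t_1>t_2>\dots>t_8$ holds exactly when $D<6\varepsilon$. The $h_k^0$ then decrease as well. Let $k^*$ be the largest $k\le8$ with $h_k^0>G+3J$. Equation~(\ref{par}) gives $1\le k^*\le7$ and $t_1>3J$.

\medskip\noindent{\bf Theorem 1.} {\em (a) Let $N=10k$ with $k\le k^*$. The ground state is a single stack. There is $a>0$ such that, with probability $1-O(q^{-a})$ uniformly in $t$, the cluster is either this stack or a drop. Their probabilities are in the ratio}
\begin{equation}
\frac{\Pr({\rm drop})}{\Pr({\rm stack})}=\frac{n_k}{3}\,q^{\,9k(1-t_k/t)}.\label{ratio}
\end{equation}
{\em (b) Let $N=10k$ with $k^*<k\le8$, or let $N$ be any fixed size $N\ge90$. A crystal is a ground state. At $T\ge T_b$ the cluster is a drop with probability tending to one as $q\to\infty$.}

\medskip\noindent{\em Proof.} The partition function is a sum over pairs consisting of a geometry and a set $\omega$. The number of terms does not depend on $q$. Each has weight at most $q^{-F/t}$, where
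\begin{equation}
F=E_{\rm cov}-\varepsilon e(M)-J|\omega|-t\,[c(\omega)+u],
\end{equation}
and equality holds when $\omega=\emptyset$. This turns the large-$q$ limit into an optimization problem, as in Ref.~\onlinecite{Auriac}. For the stack and the drop,
\begin{equation}
F_{\rm s}=-k(U+D+t)+D,\qquad F_{\rm d}=F_{\rm s}+9k(t_k-t).
\end{equation}
The stack has three geometries, which gives Eq.~(\ref{ratio}).

For (a) it suffices to show that every other term has $F>\min(F_{\rm s},F_{\rm d})$ on $[0,t_{\max}]$. By compactness the gap is then bounded below, and these terms have relative weight $O(q^{-a})$. Each $F$ is linear in $t$, and none falls faster than $F_{\rm d}$. We therefore need only check that $F>F_{\rm s}$ at $t=0$ and at $t=t_k$.

A term with no metal and $p$ stacks has $F-F_{\rm s}=(p-1)D$, which is positive for $p\ge2$. Now suppose there are $10j$ metallic atoms, with $1\le j\le k$. We use Eq.~(\ref{cov}) and $|\omega|\le e(M)\le30j-P(10j)/2$. At $t=0$ they give
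\begin{equation}
F-F_{\rm s}\ge j\,(h_j^0-G-3J),\label{zero}
\end{equation}
which is positive because $j\le k^*$.

To treat $t=t_k$, note that by (A) a set of $m\le N$ sites has at most $3m-3m^{2/3}$ bonds. This number equals $(m-1)\,r(m)$, where
\begin{equation}
r(m)=\frac{3}{1+m^{-1/3}+m^{-2/3}}\le r(N)<3 .
\end{equation}
Summing over components gives $|\omega|\le r(N)[|M|-c(\omega)]$. So if $t>Jr(N)$, the choice $\omega=\emptyset$ strictly minimizes $F$ in each geometry. For such $t$,
\begin{equation}
F-F_{\rm s}\ge9j\,(t_j-t).\label{mixed}
\end{equation}
For $j=k$, equality holds only for a drop. For $j<k$ the right side is positive at $t=t_k$, by Eq.~(\ref{step}).

It remains to check that $t_k>Jr(10k)$. For $k=1$ this follows from $t_1>3J$. For $2\le k\le k^*$, the condition $h_k^0>G+3J$ gives
\begin{equation}
\frac{t_k}{J}>\frac{30k-P(10k)/2}{9k}.
\end{equation}
For $k=2$ the right side is 2, and $r(20)<1.995$. For $k=3,4$ it exceeds $2.18>r(40)$. For $k=5,6,7$ it exceeds $2.37>r(70)$. This proves (a).

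For (b), first let $k^*<k\le8$. Then $h_k^0\le G+3J$, so the right side of Eq.~(\ref{zero}) is smallest at $j=k$. There it is nonpositive and is attained by a crystal, which is therefore a ground state. Since $P(10k)/2k\ge7$, we also have $h_k<G$ and hence $t_k<3J$. For $t>\max\{t_k,Jr(N)\}$ we have $F_{\rm d}<F_{\rm s}$, and Eq.~(\ref{mixed}) gives
\begin{equation}
F-F_{\rm d}\ge9j(t_j-t_k)+9(k-j)(t-t_k)>0\qquad(1\le j<k).
\end{equation}
Thus the drop is the only minimizer on an interval extending from below $3J$ to $t_{\max}$. This interval covers $T\ge T_b$ for large $q$.

For $N\ge90$ we use
\begin{equation}
P(N)-P(N-10u)\le14u.\label{fourteen}
\end{equation}
To prove it, put $\varphi(n)=P(n)-7n/5$. For $n\ge36$ the set in (A) has an uncovered face containing a $3\times4$ rectangle. Ten sites can be added there at a cost of 14 in area, so $\varphi(n+10)\le\varphi(n)$. By (A), $P(n)=126$ for $90\le n\le92$, and $P(n)\le130$ for $93\le n\le99$. Hence $\varphi(N)\le0$ for all $N\ge90$. Finally, $\varphi(n)\ge6n^{2/3}-7n/5\ge0$ for $n\le35$. In every case $\varphi(N)\le\varphi(N-10u)$, which is Eq.~(\ref{fourteen}).

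Consequently a state with $u$ units lies at least $u(G-7\varepsilon-4J)$ above the crystal in energy. For $t>Jr(N)$ its $F$ exceeds that of the drop by at least $u[G+9(t-3J)-7\varepsilon]$. For $u\ge1$, the first quantity is positive by Eq.~(\ref{par}), and so is the second from slightly below $t=3J$ upward. When $u=0$ and $t>Jr(N)$, the drop is the only minimizer. This proves (b).~$\square$

\medskip
Equation~(\ref{ratio}) gives the collapse temperature $T_k$, at which the stack and the drop are equally likely:
\begin{equation}
k_BT_k=\frac{9k\,t_k}{9k\ln q+\ln(n_k/3)},\qquad
\lim_{q\to\infty}\frac{T_k}{T_b}=1+\frac{h_k-G}{27J}.\label{Tk}
\end{equation}
For large $q$, therefore, $T_1>T_2>\dots>T_{k^*}$, and beyond $k^*$ a compact structure is a ground state. This is the behavior conjectured in Ref.~\onlinecite{JKB}. A stack melts above the bulk if $h_k>G$ and below it if $h_k<G$.

The same equation fixes the main peak of the specific heat. With probability $1-O(q^{-\min(a,1)})$ the energy takes one of two values, separated by the latent heat $9k\,t_k$. The specific heat at $T_k$ is therefore $\frac14k_B(9k\ln q)^2[1+o(1)]$. Loss of order and loss of the prolate shape occur together, as the mobility experiment assumes.\cite{SJ00}

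Structures with one unit intact and the rest molten, like the one seen transiently in Ref.~\onlinecite{JKB}, are included in our sum. At the transition they lie at least $9j(t_j-t_k)$ above the two phases. The inequality that makes the collapse temperature fall with size thus also makes the collapse a single step. Its origin is that the free energy of a stack is linear in $k$, whereas the surface cost per atom of a drop decreases.

We turn next to large clusters. The argument above fails when $N\to\infty$ at fixed $q$, because the number of terms grows exponentially with $N$, while the shift of the melting point is only a surface effect. The Lemma overcomes this difficulty.

\medskip\noindent{\bf Theorem 2.} {\em For each $0<\eta<1$ there are $q_0$ and $N_0$ such that, for all $q\ge q_0$ and all $N\ge N_0$,}
\begin{align}
\langle n_a\rangle+\langle u\rangle&\le\eta N &&\text{if}\quad T\ge T_b\,[1-(1-\eta)N^{-1/3}],\label{liq}\\
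\langle n_a\rangle&\ge(3-\eta)N &&\text{if}\quad T\le T_b\,[1-(1+\eta)N^{-1/3}].\label{sol}
\end{align}

\noindent{\em Proof.} Here $o(1)$ denotes a quantity that vanishes when $q$ and $N$ both grow, at any relative rate. Write
\begin{equation}
v=v_be^{\lambda},\qquad \lambda=\frac{\theta\ln q}{3N^{1/3}} .
\end{equation}
By (B), the temperature $T_b(1-\tau N^{-1/3})$ corresponds to $\theta=\tau+o(1)$ for bounded $\tau$.

{\em Disorder of the metal.} Fix $0<\eta'<1$, any geometry, and $0\le\theta\le1-\eta'$. The {\em hull} of a component of $\omega$ is the component together with the finite regions it encloses. A hull $B$ is connected and has a connected complement. It lies in $M$, because $M$ has no cavity. No bond of $\partial B$ is open, and all boundary sites of $B$ lie in one component. Since $Z_M\ge Z_BZ_{M\setminus B}$, the probability that a given $B$ of area $s$ is a hull is at most
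\begin{equation}
\frac{Z_B^*(v)}{Z_B(v)}\le e^{\lambda e(B)}\frac{Z_B^*(v_b)}{Z_B(v_b)}
\le q\,2^s\,q^{-[1-\theta(|B|/N)^{1/3}]s/6}.\label{hull}
\end{equation}
We have used the Lemma and $e(B)\le3|B|\le s|B|^{1/3}/2$.

If two distinct sites $x$ and $y$ are connected in $\omega$, then $x$ lies in a hull with $s\ge10$. We sum Eq.~(\ref{hull}) using (D), treating the cases $|B|\le N/64$ and $|B|>N/64$ separately. In the second case $s\ge3N^{2/3}/8$, which exceeds $12/\eta'$ for large $N$. Hence
\begin{equation}
\Pr(x\leftrightarrow y)\le q\sum_{s\ge10}\bigl(2bq^{-1/8}\bigr)^s+q\sum_{s\ge12/\eta'}\bigl(2bq^{-\eta'/6}\bigr)^s=O(q^{-1/4}).\label{conn}
\end{equation}
The bound is uniform in $N$ and in the geometry. By (C) it also holds for $\theta<0$. The two sites have the same orientation with probability at most $1/q+\Pr(x\leftrightarrow y)$. Taking $\eta'=\eta/2$ gives $\langle n_a\rangle=o(N)$ in the range of Eq.~(\ref{liq}).

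{\em Scarcity of units.} Since $|\omega|\le3[|M|-c(\omega)]$, we have
\begin{equation}
Z_M\le[8\max(q,v^3)]^{|M|}.\label{crude}
\end{equation}
Put $g=G+9(t-3J)$. In the range of Eq.~(\ref{liq}), $g\ge G/2$ and $\ln\max(1,v^3/q)=o(\beta)$. By Eqs.~(\ref{cov}) and (\ref{crude}), the weight of a geometry with $u$ units, divided by that of a drop, is at most
\begin{equation}
[8\max(1,v^3/q)]^N\,e^{\beta\varepsilon P(N)/2-\beta gu}=e^{-\beta gu+o(\beta N)} .
\end{equation}
There are only $e^{O(N)}=e^{o(\beta N)}$ geometries. Therefore $\langle u\rangle=o(N)$, and Eq.~(\ref{liq}) follows.

{\em Order at the lower edge of the interval.} Fix $T=T_b[1-(1+\eta)N^{-1/3}]$, and let $v_+$ be its value of $v$, so that $\theta_+=1+\eta+o(1)$. Let $v_-$ correspond to $\theta_-=1-\eta'$, where $\eta'$ will be chosen small. Define
\begin{equation}
\Xi(v)=\sum_{\rm geometries}e^{\beta\varepsilon e(M)-\beta E_{\rm cov}}\,q^u\,Z_M(v),
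\end{equation}
with $\beta$ held fixed as $v$ varies. Then $\ln\Xi$ is convex in $\ln v$, and its slope at $v_+$ is $\langle|\omega|\rangle$. We bound $\Xi(v_-)$ from above and $\Xi(v_+)$ from below, on the scale $\Lambda=N^{2/3}\ln q$.

The slope of $\ln Z_M$ between $v_b$ and $v_-$ is $O(Nq^{-1/4})$, by Eq.~(\ref{conn}). With the Lemma this gives $\ln Z_M(v_-)\le f_b|M|+o(\Lambda)$. Using Eq.~(\ref{cov}), $f_b\ge\ln q$, and the count of geometries, we find
\begin{equation}
\Xi(v_-)\le e^{(3\beta\varepsilon+f_b)N+o(\Lambda)}\sum_{u,s}\bigl(be^{-\beta\varepsilon/2}\bigr)^s\bigl(b^{10}e^{-\beta g}\bigr)^u .
\end{equation}
The area obeys $s\ge6(N-10u)^{2/3}\ge6N^{2/3}-60uN^{-1/3}$, and $g=G+o(1)$. Summing first over $s$ and then over $u$ gives two geometric series, each with ratio below $1/2$ for large $q$ and $N$. The double sum is thus at most $4(be^{-\beta\varepsilon/2})^{6N^{2/3}}$, and
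\begin{equation}
\ln\Xi(v_-)\le(3\beta\varepsilon+f_b)N-3\beta\varepsilon N^{2/3}+o(\Lambda).\label{up}
\end{equation}

For the lower bound we keep only the metallic geometry $M$ described in (A). It has area $6N^{2/3}+O(N^{1/3})$ and contains a cube $Q$ of side $\ell=\lfloor N^{1/3}\rfloor$. Tile space with copies of $Q$. Each bond between tiles multiplies the partition function by at most $1+v$, so
\begin{equation}
\ln Z_Q(v)\ge\ell^3f(v)-3\ell^2\ln(1+v).
\end{equation}
By (B) and convexity, $f(v_+)\ge f_b+[3-o(1)]\ln(v_+/v_b)$. Also $3\ln(1+v_+)=[1+o(1)]\ln q$. Finally, $Z_M\ge Z_Q\,q^{N-\ell^3}$, where $N-\ell^3=O(N^{2/3})$, and $f_b=\ln q+O(1)$ by Eq.~(\ref{crude}). Together these give
\begin{equation}
\ln\Xi(v_+)\ge(3\beta\varepsilon+f_b)N-3\beta\varepsilon N^{2/3}+(\theta_+-1)\Lambda-o(\Lambda).\label{down}
\end{equation}
Subtracting Eq.~(\ref{up}) and using convexity, we obtain
\begin{equation}
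\langle n_a\rangle\ge\langle|\omega|\rangle\ge\frac{\ln\Xi(v_+)-\ln\Xi(v_-)}{\ln(v_+/v_-)}
\ge3N\left[\frac{\eta}{\eta+\eta'}-o(1)\right].\label{edge}
\end{equation}

{\em Lower temperatures.} In every state,
\begin{equation}
c_0\,(3N-n_a)\le H+3(\varepsilon+J)N\le(\varepsilon+J)(3N-n_a),
\end{equation}
where $c_0=\min\{J,(G+3J)/30\}$. The left inequality follows from Eq.~(\ref{cov}). The right one follows from $e(M)\ge n_a$ and $E_{\rm cov}\le0$, since Eq.~(\ref{par}) implies $U>0$. The mean energy increases with $T$. At any lower temperature, $\langle3N-n_a\rangle$ is therefore at most $(\varepsilon+J)/c_0$ times its value at the edge. Choosing $\eta'$ small enough in Eq.~(\ref{edge}) proves Eq.~(\ref{sol}).~$\square$

\medskip
Theorem 2 is Pawlow's law, with its leading coefficient, for a cluster of fluctuating shape. Because $N_0$ does not depend on $q$, one sufficiently large value of $q$ serves for Theorem 2 and for the finitely many smaller sizes in Theorem 1. A single Hamiltonian thus gives an elevated melting point for short stacks and a depressed one for every $N\ge90$.

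The units are necessary for the elevation. For $\theta\le0$ the first sum in Eq.~(\ref{conn}) covers all hulls, whatever the value of $N$. No metallic cluster, of any size or admissible shape, is ordered at $T\ge T_b$.

We now allow the cluster to break up. Place the atoms in a periodic cubic box of $V=q^{\alpha+o(1)}$ sites, with $\alpha>0$, and drop the requirement that they be connected. Let $t_f=D/\alpha$.

\medskip\noindent{\bf Theorem 3.} {\em Let $D\le\varepsilon$ and $N=10k$ with $2\le k\le k^*$. The following hold at fixed $t$, with probability tending to one as $q\to\infty$. For $t<t_f$ the cluster is intact and obeys Theorem 1. Hence, if $t_k<t_f$, it melts before it fragments. If $t_k>t_f$, it is a stack for $t<t_f$ and consists of $k$ separate units on an interval just above $t_f$.}

\medskip\noindent{\em Proof.} A state with $m$ connected fragments of given shapes has of order $V^m$ placements. Its $F$ is therefore replaced by $F-\alpha tm$.

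Suppose that $m'\ge1$ of the fragments contain metal. The other $m-m'$ each add at least $D$ in Eq.~(\ref{cov}). Separate pieces of metal can be translated until they touch, gaining at least one bond at each join. Thus $e(M)$ falls short of its maximum by at least $m'-1$. Since $D\le\varepsilon$, Eqs.~(\ref{zero}) and (\ref{mixed}) remain true with $F-(m-1)D$ in place of $F$. If instead there is no metal, there are $p\ge m$ stacks and $F-F_{\rm s}=(p-1)D$. In both cases the argument of Theorem 1 gives
\begin{equation}
F-\alpha tm\ge\min(F_{\rm s},F_{\rm d})-\alpha t+(m-1)(D-\alpha t).
\end{equation}
For $t<t_f$, every state with $m\ge2$ is therefore negligible.

Now let $t_f<t_k$. For a state containing metal, $F-(m-1)D-F_{\rm s}$ is positive at $t=0$ and nonnegative at $t=t_k$. It is thus positive at $t_f$. Such states remain negligible slightly above $t_f$, by continuity. The states without metal lie above the intact stack by $(p-1)D-(m-1)\alpha t$, with $m\le p\le k$. For $\alpha t>D$ this has its unique minimum at $m=p=k$.~$\square$

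\medskip
The fragmentation temperature does not depend on $k$, whereas the collapse temperature falls. Among the stacks with $2\le k\le k^*$, and apart from cases of equality, those that melt intact and above the bulk melting point are exactly those with
\begin{equation}
G<h_k<G+9\left(D/\alpha-3J\right).\label{window}
\end{equation}
Shorter stacks sublime. The same Hamiltonian can thus give a twenty-atom cluster that collapses at high temperature when kept intact, as in Ref.~\onlinecite{JKB}, but splits into two units when allowed to, as in Ref.~\onlinecite{Krish}.

As an illustration, take $D=\varepsilon$, $J=0.04\varepsilon$, and $G=9.9\varepsilon$, which satisfy Eq.~(\ref{par}). The ratio $J/\varepsilon$ is about that of tin, if $3J$ is identified with the heat of fusion (0.073~eV per atom) and $\varepsilon/2$ with the surface energy of the liquid per lattice face (0.32~eV). The value of $G$ is chosen to put $T_2$ near the simulated collapse of Sn$_{20}$. Then $k^*=3$, and Eq.~(\ref{Tk}) gives $T_k/T_b\to4.8$, $2.5$, and $1.09$ for $N=10$, 20, and 30. With $\alpha=6.4$ the twenty-atom stack sublimes at $1.3\,T_b$, while the thirty-atom stack melts intact.

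These numbers are not predictions for tin. Its entropy of fusion corresponds to $q\approx5$, for which the theorems are not established, and dissociation in an ion beam is a rate process. The qualitative suggestion is that calorimetry should look for melting among the largest prolate sizes, around 30 to 40 atoms, where Ref.~\onlinecite{Breaux} did not look.

\section{Conclusions\label{sec:concl}}

For a lattice model with covalent and metallic bonding, we have extended the picture obtained in Ref.~\onlinecite{JKB} for one size to a proved sequence running from one unit to the bulk. Stacks of units collapse directly to compact drops at the temperatures in Eq.~(\ref{Tk}). These temperatures start above the bulk melting point and decrease strictly until the ground state becomes compact. Every cluster of 90 or more atoms is already liquid at $T_b$, and large clusters obey Pawlow's law. When fragmentation is allowed, Eq.~(\ref{window}) identifies the sizes for which melting above $T_b$ survives.

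The proofs require large $q$ and exclude cavities in the metal. Sizes below 90 that are not multiples of ten have not been classified. The units are rigid, so the model does not describe the small specific-heat features that the simulations associate with their internal rearrangement. Whether real tin has sizes that melt intact above 505~K remains to be decided by experiment or by first-principles simulation.

\end{document}
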